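\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{exa}[defi]{Example}
\newtheorem{corollary}[defi]{Corollary}

\newcommand{\Ka}{K^{\rm alg}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PK}{{\mathbb P}^1_K}
\newcommand{\Pan}{{\mathbb P}^{1,\rm an}}

\title{The monodromy polynomial and Artin--Schreier reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $p$-cyclic cover of the projective line over a $p$-adic field, with equidistant branch points. By a theorem of Lehr and Matignon, the components of positive genus in its stably marked model lie above explicit discs centered at the zeros of one polynomial $\LL$, and they are the ends of a tree. We give a short proof. It rests on the observation that the values of $\LL$, once rescaled and reduced, depend only on an Artin--Schreier class. This determines the number of zeros of $\LL$ in each disc, and the theorem follows by adding up genera.
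\end{abstract}

\section{Introduction}

Fix a complete discretely valued field $K$ of characteristic $0$ and residue characteristic $p$. The subject of this note is the stable reduction of a curve $C: Z_0^p=f(X_0)$ over $K$ whose branch points remain distinct in reduction. The computational study of such curves goes back to Coleman \cite{Co}. Lehr \cite{Le} treated covers with at most $p$ branch points, and Matignon \cite{Ma} removed this bound by means of an auxiliary polynomial of large degree. In \cite{Le-Ma2} Thm.5.1, Lehr and Matignon showed that a much smaller one suffices, the monodromy polynomial $\LL$. Our purpose is to prove their theorem more simply.

The hard point is that no component of positive genus is missed. In \cite{Le-Ma2} one starts from such a component, describes it through the degeneration of $\mu_p$-torsors, and detects a zero of $\LL$ in its disc by estimates at points just outside the disc. The shape of the dual graph is taken from Raynaud \cite{Ra1}, \cite{Ra2}. The proof of \cite{Ma} Thm.3.2.2 instead counts the zeros of the auxiliary polynomial in each disc and adds up genera. We follow this plan of Matignon. His count also passes to slightly larger discs, on which he compares differents and $\alpha_p$-torsors. Later work allows more general covers. It uses $p$-Taylor expansions (Arzdorf and Wewers \cite{Ar-We}) or the different function (Ossen \cite{Os}), or concentrates on $p=2$ (Fiore and Yelton \cite{Fi-Ye}, Gehrunger and Pink \cite{Ge-Pi}). A version of the theorem for $p=2$ is proved in \cite{Ge-Pi} \S3.6.

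What we add is a formula for the reduction of $\LL$ on the disc itself. The number of zeros is then just the degree of a polynomial in characteristic $p$. No estimates outside the disc and no theory of degenerating torsors are needed, and the assertions taken from Raynaud come out as consequences.

Section \ref{models} fixes the notation and lists the general facts on semi-stable curves that we use. In section \ref{poly} we define $\LL$ and prove Lemma \ref{key}, on which everything depends. A first application gives the total number of zeros of $\LL$; this replaces the estimates on binomial coefficients in \cite{Le-Ma2} Lemma 3.3. A second application, in section \ref{discs}, gives the number of zeros in one disc. Section \ref{main} compares the two numbers to obtain Theorem \ref{thm}, and closes with the resulting bound on the monodromy extension and an example.

\section{Stably marked models and skeleta}\label{models}

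The hypotheses are those of \cite{Le-Ma2}. The valuation ring $R$ of $(K,v)$ has algebraically closed residue field $k$ and contains a primitive $p$-th root of unity $1+\lambda$. We write $\OO$ for the valuation ring of $\Ka$, $\mm$ for its maximal ideal, and a bar for reduction modulo $\mm$. Expanding $(1+\lambda)^p=1$ shows that $\lambda\in\mm$ and $p\lambda^{1-p}\equiv-1 \bmod \mm$.

The cover $\phi:C\to\PK$ is given by
$$Z_0^p=f(X_0)=\prod_{i=1}^m(X_0-x_i)^{e_i},$$
where the $x_i\in R$ have distinct reductions and $p$ divides neither the $e_i$ nor $n=\deg f$. Its branch locus is $B=\{x_1,\dots,x_m,\infty\}$, and the genus $g(C)=(p-1)(m-1)/2$ is assumed to be at least $2$. Put
$$U=\{y\in\OO \mid f(y) \mbox{ is a unit}\}.$$

\begin{defi}\rm
The {\it stably marked model} of $C$ is the minimal semi-stable model, over a large enough finite extension of $R$, on which the ramification points of $\phi$ specialize to distinct smooth points. It is unique, and each smooth rational component of its special fiber carries at least three nodes or marked points.
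\end{defi}

Let $\Sigma$ be the dual graph of this special fiber, with one leg added for each ramification point at the component to which that point specializes. We regard valuations as points of Berkovich curves over the completion of $\Ka$. Thus a disc $D=y+\rho\OO$ gives a point $\eta_D\in\Pan$, namely the Gauss valuation $v_X$ for $X=(X_0-y)/\rho$. We write $\eta_0$ for $v_{X_0}$. If the residue field of a point is a function field over $k$, its genus is called the genus of the point.

The following facts are standard (cf.\ \cite{Be} chap.4 and \cite{BPR} \S\S3--4). They hold for any Galois cover of the line, whatever its degree and branch locus.

\begin{proposition}\label{facts}
i) The graph $\Sigma$ embeds canonically in $C^{\rm an}$. A vertex goes to the valuation of its component, and the free end of a leg to its ramification point. The image is stable under the Galois group of $\phi$, whose orbits are the fibers of $\phi:C^{\rm an}\to\Pan$.

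\noindent ii) Every point of positive genus is a vertex of $\Sigma$, and $g(C)$ is the sum of the first Betti number of $\Sigma$ and the genera of the vertices.

\noindent iii) Two points of $\Pan$ are joined by a unique arc. If $D$ is a disc or a point in $\OO$, the arc from $\eta_0$ to $D$ runs through the discs between $\OO$ and $D$. The arc from $\eta_0$ to $\infty$ runs through the discs containing $\OO$.
\end{proposition}

\section{Reduction of the monodromy polynomial}\label{poly}

Let $r=\lfloor n/p\rfloor$, so that $pr<n<p(r+1)$, and let $q$ be the largest power of $p$ below $n$. It is the only power of $p$ among $r+1,\dots,n$.

We recall the construction of \cite{Le-Ma2} \S3. With $u_i=1/(Y-x_i)$ we have $f(Y+X)/f(Y)=\prod(1+u_iX)^{e_i}$. Let $H(X,Y)$ be the part of degree $\le r$ in $X$ of the series $\prod(1+u_iX)^{e_i/p}$. It is the only polynomial in $X$ of degree $\le r$ and constant term $1$ for which one can write
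\begin{equation}\label{special}
\frac{f(Y+X)}{f(Y)}=H(X,Y)^p-\sum_{i=r+1}^nA_i(Y)X^i.
\end{equation}
By construction $A_i$ is a form of degree $i$ in $u_1,\dots,u_m$ with rational coefficients. Moreover $A_n=-1/f$, because $pr<n$. Put $S_0=\prod(Y-x_i)$ and $S_1=S_0\sum e_iu_i$.

\begin{defi}\rm
The {\it monodromy polynomial} is
$$\LL(Y)=-\lambda^{p(q-1)}S_0(Y)^qA_q(Y).$$
\end{defi}

\noindent Each $S_0u_i$ is a polynomial of degree $m-1$, so $\LL$ is a polynomial of degree at most $q(m-1)$. It agrees with that of \cite{Le-Ma2} Def.3.4 up to a nonzero constant, which does not affect the zeros.

For $y\in U$ and $0\ne\rho\in\Ka$ we rewrite \eqref{special} as
\begin{equation}\label{scaled}
\frac{f(y+\rho X)}{f(y)}=H(\rho X,y)^p+\lambda^pP_{y,\rho},\qquad
P_{y,\rho}=-\lambda^{-p}\sum_{i=r+1}^nA_i(y)\rho^iX^i.
\end{equation}

\subsection{An invariant of Artin--Schreier classes}

For polynomials in $k[X]$ we write $Q\sim \tilde Q$ if $Q-\tilde Q=W^p-W$ with $W\in k[X]$. Constants are $\sim0$. If $Q$ has degree $d$ prime to $p$, then $Q\not\sim0$, and the equation $Z^p-Z=Q$ is irreducible over $k(X)$ and defines a function field of genus $(p-1)(d-1)/2$ (cf.\ \cite{St} Prop.3.7.8). As $k$ is perfect we can define
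$$\ell:k[X]\longrightarrow k,\qquad \ell\Big(\sum_i c_iX^i\Big)=\sum_{j\ge0}(c_{p^j})^{q/p^j}.$$
This map is additive and satisfies $\ell(W^p)=\ell(W)$. Hence it is constant on each class for $\sim$.

Call $G$ {\it admissible} if $G\in1+X\mm[X]$ and $\deg G\le r$. For such a $G$ we have the usual passage from Kummer to Artin--Schreier equations: the polynomial
$$\Phi_G(Z)=\frac{(G+\lambda Z)^p-G^p}{\lambda^p}=\sum_{j=1}^p\binom pj\lambda^{j-p}G^{p-j}Z^j$$
lies in $\OO[X][Z]$, is monic in $Z$, and reduces to $Z^p-Z$.

The next lemma says that to evaluate $\LL$ we may use any admissible polynomial in place of $H$.

\begin{lemma}\label{key}
Let $y\in U$ and $\rho\neq0$. Suppose that
$$f(y+\rho X)/f(y)=G^p+\lambda^pP$$
with $G$ admissible and $P\in\OO[X]$. Then $P_{y,\rho}\in\OO[X]$ and $\bar P_{y,\rho}\sim\bar P$. Moreover
\begin{equation}\label{value}
\Big(\frac{\rho}{\lambda^pS_0(y)}\Big)^q\LL(y)\quad\mbox{lies in $\OO$ and reduces to }\ \ell(\bar P).
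\end{equation}
\end{lemma}

\begin{proof}
Write $H(\rho X,y)=G+\lambda W$ with $W=w_1X+\dots+w_rX^r\in\Ka[X]$. By \eqref{scaled},
$$\Phi_G(W)=P-P_{y,\rho}.$$
Let $1\le i\le r$. On the right, the coefficient of $X^i$ is integral, since $P_{y,\rho}$ does not contribute. On the left, it is the unit $p\lambda^{1-p}$ times $w_i$, plus a polynomial over $\OO$ in $w_1,\dots,w_{i-1}$. By induction $W$ is integral. Hence so is $P_{y,\rho}$, and $\bar P-\bar P_{y,\rho}=\bar W^p-\bar W$.

The element in \eqref{value} is the coefficient of $X^q$ in $P_{y,\rho}$. No other power of $p$ occurs as an exponent in $P_{y,\rho}$, so this coefficient reduces to $\ell(\bar P_{y,\rho})=\ell(\bar P)$.
\end{proof}

\subsection{The total number of zeros}

Zeros are always counted with multiplicity. We pass from values to zeros as follows.

\begin{lemma}\label{interp}
Let $N\in\Ka[T]$ and $0\ne M\in k[T]$. Suppose that $N(t)$ is integral with reduction $M(\bar t)$ for all $t\in\OO$ outside finitely many residue classes. Then $N$ has exactly $\deg M$ zeros in $\OO$, and they reduce to zeros of $M$.
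\end{lemma}

\begin{proof}
Lagrange interpolation at points with distinct reductions shows that $N$ is integral. Then $\bar N=M$, as $k$ is infinite. Now reduce the factorization $N=c\prod(T-a)\prod(1-T/b)$, where $a$ runs over the zeros in $\OO$ and $b$ over the others. The constant $c$ is a unit because $\bar N\neq0$.
\end{proof}

\begin{proposition}\label{global}
The polynomial $\LL$ has exactly $q(m-1)$ zeros, and they all lie in $U$.
\end{proposition}

\begin{proof}
For $y\in U$ we have $f(y+\lambda^pX)/f(y)=1+\lambda^pP$, where $P$ is integral and $P\equiv(S_1(y)/S_0(y))X \bmod\mm$. Lemma \ref{key} with $\rho=\lambda^p$ and $G=1$ gives
$$\LL(y)\equiv S_1(y)^q \mod \mm .$$
The polynomial $\bar S_1=\sum_i e_i\prod_{j\ne i}(Y-\bar x_j)$ has degree $m-1$, since $p\nmid n$. It vanishes at no $\bar x_i$, since $p\nmid e_i$ and the $\bar x_j$ are distinct. By Lemma \ref{interp}, $\LL$ has $q(m-1)$ zeros in $U$. Its degree allows no others.
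\end{proof}

\section{Discs with Artin--Schreier reduction}\label{discs}

For $y\in U$ choose $\rho(y)\in\Ka$ with
\begin{equation}\label{radius}
v(\rho(y))=\max_{r+1\le i\le n}\ \frac1i\,v\Big(\frac{\lambda^p}{A_i(y)}\Big),
\end{equation}
the indices with $A_i(y)=0$ being left out. Equivalently, {\it $P_{y,\rho(y)}$ is integral with nonzero reduction}. Since $A_n(y)=-1/f(y)$ is a unit, $v(\rho(y))>0$. So the disc
$$D(y)=y+\rho(y)\OO$$
is contained in $U$.

In $\bar P_{y,\rho(y)}$ replace each monomial $cX^{ip^j}$, $p\nmid i$, by the equivalent monomial $c^{1/p^j}X^i$. No two terms are merged, because the ratio of two exponents in $\{r+1,\dots,n\}$ is less than $p$. Hence $\bar P_{y,\rho(y)}$ is equivalent to a nonzero polynomial whose degree $d(y)$ is prime to $p$. This remark and part i) below are as in \cite{Le-Ma2}.

\begin{proposition}\label{local}
Let $y\in U$ and $d=d(y)$.

\noindent i) There is exactly one point of $C^{\rm an}$ above $\eta_{D(y)}$, and its genus is $(p-1)(d-1)/2$.

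\noindent ii) $D(y')=D(y)$ for every $y'\in D(y)$.

\noindent iii) $\LL$ has exactly $q(d-1)$ zeros in $D(y)$.
\end{proposition}

\begin{proof}
Put $\rho=\rho(y)$ and abbreviate \eqref{scaled} to $F=G^p+\lambda^pP$. Let $Q\sim\bar P$ have degree $d$. Since $\rho\in\mm$ we have $\bar F=1$, so $G^p$ is integral with reduction $1$. By Gauss's lemma the same holds for $G$, which is therefore admissible.

i) The substitution $X_0=y+\rho X$, $Z_0=f(y)^{1/p}(G+\lambda Z)$ turns the equation of $C$ into $\Phi_G(Z)=P$. The reduction $Z^p-Z=\bar P$ is irreducible of degree $p$ over $k(X)$. So $v_X$ has a single extension, and this equation defines its residue field. The genus is that of $Z^p-Z=Q$.

ii) Let $y'=y+\rho t$ with $t\in\OO$. The polynomial $G_t=G(t+X)/G(t)$ is admissible, and
$$\frac{f(y'+\rho X)}{f(y')}=\frac{F(t+X)}{F(t)}=G_t^p+\lambda^pP_t,\qquad
P_t=\frac{P(t+X)-P(t)G_t^p}{F(t)}.$$
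Here $P_t$ is integral and $\bar P_t=\bar P(\bar t+X)-\bar P(\bar t)\sim Q(\bar t+X)$. By Lemma \ref{key}, $P_{y',\rho}$ is integral and $\bar P_{y',\rho}\sim Q(\bar t+X)\not\sim0$. Therefore $v(\rho(y'))=v(\rho)$, and $D(y')=D(y)$.

iii) Write $Q(T+X)=\sum_iQ_i(T)X^i$ and set
$$N(T)=\Big(\frac{\rho}{\lambda^pS_0(y)}\Big)^q\LL(y+\rho T),\qquad
M=Q_1^q+Q_p^{q/p}+\dots+Q_q .$$
As $d\le n<pq$, we have $M(\bar t)=\ell(Q(\bar t+X))=\ell(\bar P_t)$. Since $S_0(y')/S_0(y)\equiv1\bmod\mm$, assertion \eqref{value} at $y'$ says that $N(t)$ is integral with reduction $M(\bar t)$. Now $Q_1$ is the derivative of $Q$ and has degree exactly $d-1$, because $p\nmid d$. The $Q_i$ with $i>1$ vanish or have smaller degree. Thus $M$ is nonzero of degree $q(d-1)$, and Lemma \ref{interp} applies.
\end{proof}

\noindent The idea of studying the translates $Q(T+X)$ up to equivalence occurs in \cite{Le-Ma1}, where it serves to find the automorphisms of the curve $Z^p-Z=Q$.

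\section{Description of the stably marked model}\label{main}

We can now prove \cite{Le-Ma2} Thm.5.1, together with the number of zeros that give each component.

\begin{theorem}[Lehr--Matignon]\label{thm}
i) Restriction of valuations is a bijection from the components of positive genus of the stably marked model onto the set of Gauss valuations $v_X$, $X=(X_0-y)/\rho(y)$, where $y$ is a zero of $\LL$ and $\rho(y)$ satisfies \eqref{radius}. A component of genus $h$ is obtained from exactly $2qh/(p-1)$ zeros.

\noindent ii) The ramification points all specialize to one component, which lies above $v_{X_0}$. The dual graph of the special fiber is a tree. When it is oriented away from that component, its ends are exactly the components of positive genus.
\end{theorem}

\begin{proof}
i) The zeros $y$ of $\LL$ lie in $U$ by Proposition \ref{global}. Let $D_1,\dots,D_s$ be the distinct discs among the corresponding $D(y)$, and put $\eta_j=\eta_{D_j}$. By Proposition \ref{local} these discs are pairwise disjoint, there is a single point $\xi_j$ above $\eta_j$, and $D_j$ contains exactly $2q\,g(\xi_j)/(p-1)$ zeros of $\LL$. In particular $g(\xi_j)>0$. There are $q(m-1)$ zeros in all, so
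$$\sum_{j=1}^s g(\xi_j)=\frac{(p-1)(m-1)}2=g(C).$$
By Proposition \ref{facts} ii), the $\xi_j$ are vertices of $\Sigma$, all other vertices have genus $0$, and $\Sigma$ is a tree.

ii) Vertices of genus $0$ have valence at least $3$ in $\Sigma$. So each extremity of $\Sigma$ is a ramification point or one of the $\xi_j$, and is fixed by the Galois group of $\phi$. A homeomorphism of finite order of a finite tree which fixes all extremities is the identity. Hence $\phi$ is injective on $\Sigma$. It identifies $\Sigma$ with the subtree of $\Pan$ spanned by $B$ and the $\eta_j$, that is, with
$$\bigcup_{b\in B}[\eta_0,b]\ \cup\ \bigcup_{j=1}^s[\eta_0,\eta_j].$$
The points of $B$ lie in distinct residue classes, none of which meets a disc $D_j\subset U$. So each of the $m+1\ge3$ arcs $[\eta_0,b]$ meets the other arcs only in $\eta_0$. It follows that $\eta_0$ is a vertex. There is no vertex inside $[\eta_0,b]$, as it would have genus $0$ and valence $2$. These arcs are therefore the legs, and the dual graph is $\bigcup_j[\eta_0,\eta_j]$. Since the discs are disjoint, $\eta_i\notin[\eta_0,\eta_j]$ for $i\ne j$. The ends are thus exactly $\eta_1,\dots,\eta_s$.
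\end{proof}

We also recover \cite{Le-Ma2} Cor.5.2. Recall that the minimal extension $K'/K$ over which $C$ has a stable model is Galois, and that its group acts faithfully on the special fiber of that model (cf.\ \cite{Liu} Thm.10.4.44).

\begin{corollary}
The field $K'$ is contained in the field $E$ generated over $K$ by the elements $y$, $\rho(y)$ and $f(y)^{1/p}$, where $y$ runs over the zeros of $\LL$.
\end{corollary}

\begin{proof}
Let $\tau\in{\rm Gal}(\Ka/E)$. For each zero $y$, it fixes the functions $X$ and $Z$ in the proof of Proposition \ref{local} i). So it acts as the identity on each component of positive genus of the stable reduction. The dual graph of the stable reduction is a tree whose extremities have positive genus, so $\tau$ fixes all its vertices and edges. Each rational component then has three fixed nodes and is fixed pointwise. Hence $\tau$ is trivial on $K'$.
\end{proof}

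Proposition \ref{local} applies to every $y\in U$, so it can locate the zeros of $\LL$ without computing $\LL$.

\begin{exa}[cf.\ \cite{Le-Ma2} Example 5.5]\rm
Let $q>2$ be a power of $p$, let $\rho^{q+1}=\lambda^p$, and let $f=1+cX_0^q+X_0^{q+1}$ with $c\in R$ and $v(c)\ge v(\rho)$. Then $m=n=q+1$, $H(X,0)=1$ and
$$P_{0,\rho}=(c/\rho)X^q+X^{q+1}.$$
Thus $D(0)=\rho\OO$ and $d(0)=q+1$. All $q^2$ zeros of $\LL$ lie in this disc, and $C$ has potentially good reduction.
\end{exa}

\end{document}
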